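\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{propositionA}[theoremA]{Proposition}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definitionA}[theoremA]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Metrics of finite Hausdorff measure]
{Metrics of finite Hausdorff measure\\ on totally $n$-regular compacta}
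\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54F45, 28A78; Secondary 28A75, 54E35, 54F50}
\keywords{Hausdorff measure, remetrization, totally regular continuum, partition,
light map, rectifiable set}

\begin{abstract}
A compactum has a metric of zero $n$-dimensional Hausdorff measure if and only if
its dimension is less than $n$. In 1943 Eilenberg and Harrold asked for which
continua the measure can be made finite, and they solved the case $n=1$. We solve
the problem for every $n$ and all compacta, together with its $\sigma$-finite
version. For $n\ge2$, a compactum has a metric of finite ($\sigma$-finite)
$n$-dimensional measure if and only if any two disjoint closed subsets can be
separated by a compactum having a metric of finite ($\sigma$-finite)
$(n-1)$-dimensional measure. The metric can always be obtained from an embedding
onto a rectifiable subset of $\R^{2n+1}$.
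\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The cube $I^n$, where $I=[0,1]$, is the simplest $n$-dimensional space of finite
$n$-dimensional Hausdorff measure $\HH^n$. This property belongs to the metric,
and a change of the metric easily destroys it. In the opposite direction the
topology may leave no freedom. The product of $I^n$ with a convergent sequence has
infinite measure in every compatible metric, because the measures of the slices
are bounded away from zero. For the same reason the product of $I^n$ with the
Cantor set never has $\sigma$-finite measure. All three spaces have dimension $n$.

The compacta whose measure can be made \emph{zero} were found by Szpilrajn
\cite{Szp}, see also \cite[Chapter~VII]{HW}: they are the compacta of dimension
less than $n$. Eilenberg and Harrold \cite{EH} asked for a topological
characterization of the continua whose measure can be made \emph{finite}; the
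problem is recalled in \cite{ST}. For $n=1$ the answer is the class of totally
regular continua, see \cite{Eil38,EH,Nik} and, for a recent description of this
class, \cite{SXY}. Fremlin \cite{Fre92,Fre94} studied general spaces of finite
length and their embeddings in $\R^3$. For $\sigma$-finite length there are
sufficient conditions in the form of sum theorems, due to Mauldin \cite{Mau} and
to Stasyuk and Tymchatyn \cite{ST}. We know of no characterization for any
$n\ge2$, and of none in the $\sigma$-finite case even for $n=1$.

Our aim is to give these characterizations for all $n$ and all compacta. A
\emph{pair} in a compactum $X$ will mean a pair $(A,B)$ of disjoint closed sets.
A \emph{partition} for it is a closed set whose complement is the union of two
disjoint open sets, one containing $A$ and the other $B$. A \emph{Urysohn
function} for it is a continuous map $X\to I$ equal to $0$ on $A$ and to $1$ on
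$B$.

\begin{definitionA}\label{D:main}
Let $X$ be a compactum, possibly empty.
\begin{enumerate}
\item[(1)] $X$ is \emph{totally $1$-regular} if it is totally regular, that is,
 if for each countable $P\subseteq X$ the open sets with finite boundary
 disjoint from $P$ form a base of $X$.
\item[(2)] $X$ is \emph{totally $1$-rational} if each pair has a Urysohn function
 $u$ such that $u^{-1}(t)$ is countable for all $t$ from some Cantor subset of
 $(0,1)$.
\item[(3)] For $n\ge2$, $X$ is \emph{totally $n$-regular} (\emph{totally
 $n$-rational}) if each pair has a totally $(n-1)$-regular (totally
 $(n-1)$-rational) partition.
\end{enumerate}
\end{definitionA}

Notice the difference between the first step and the later ones. For $n=1$ a
large supply of partitions is required, and this cannot be avoided: in the
Sierpi\'nski triangle each pair has a finite partition, yet the length is
infinite in every metric. For $n\ge2$ we ask for just one partition per pair,
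and the partitions for different pairs need not be related in any way.

The method comes from \v Spitalsk\'y's construction of length-expanding Lipschitz
maps \cite{Sp}. Building on \cite{BNT}, he defines a metric on a totally regular
continuum in stages, each new part being negligible in comparison with what has
been fixed before. As a result, a single Lipschitz function $h$ controls length:
$\HH^1(C)$ is at most a constant multiple of the length of $h(C)$, for all $C$
from a large family of subcontinua. We use this idea in the reverse order. We
first choose a map into $\R^n$ which collapses no subcontinuum, and then build
the metric by negligible corrections so that this map controls the measure. A map
is \emph{light} if its fibers contain no non-degenerate continuum. We write
$N_f(y)\in\{0,1,\dots,\infty\}$ for the number of points of $f^{-1}(y)$.

\begin{propositionA}\label{P:embed}
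Let $X$ be a compactum and let $f:X\to\R^n$ be a light map such that $f^{-1}(y)$
is countable for almost every $y$. Then there is a map $g:X\to\R^{n+1}$ such that
$E=(f,g):X\to\R^{2n+1}$ is an embedding, $E(X)$ is countably $n$-rectifiable and
$$
 \HH^n(E(X))\le 2^n\int_{\R^n}N_f(y)\,dy .
$$
\end{propositionA}

Our main results are the next two theorems. The first of them solves the problem
of Eilenberg and Harrold; it is new for $n\ge2$.

\begin{theoremA}\label{T:finite}
For a compactum $X$ and an integer $n\ge1$ the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ has a compatible metric in which $\HH^n$ is finite;
\item[(b)] $X$ is homeomorphic to a countably $n$-rectifiable subset of
 $\R^{2n+1}$ on which $\HH^n$ is finite;
\item[(c)] $X$ is totally $n$-regular;
\item[(d)] any $n$ pairs in $X$ have Urysohn functions $u_1,\dots,u_n$ such that
 the map $(u_1,\dots,u_n)$ has finite fibers over some Cantor subset of
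 $(0,1)^n$;
\item[(e)] there is a light map $f:X\to\R^n$ such that each nonempty open subset
 of $\R^n$ contains a Cantor set over which $f$ has finite fibers.
\end{enumerate}
\end{theoremA}

\begin{theoremA}\label{T:sigma}
Theorem~\ref{T:finite} remains true if ``finite'' is replaced by
``$\sigma$-finite'' in (a) and (b) and by ``countable'' in (d) and (e), and
``totally $n$-regular'' is replaced by ``totally $n$-rational'' in (c).
\end{theoremA}

Condition (d) is modelled on the Eilenberg--Otto characterization of dimension by
partitions. Condition (e) is modelled on Hurewicz's characterization of dimension
by light maps \cite{Hur} and on Whyburn's description of regular and rational
curves by real functions \cite{Why33}. One feature of the case $n=1$ does not
extend. A continuum of finite length has a \emph{convex} metric of finite length
\cite{Eil44}, but for $n\ge2$ the analogous statement fails even for locally
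connected continua, see Example~\ref{E:convex}.

Let us say that $X$ \emph{admits finite} (\emph{$\sigma$-finite}) $\HH^n$ if it
satisfies the corresponding condition (a). A compactum is \emph{regular}
(\emph{rational}) if it has a base of open sets with finite (countable)
boundaries.

\begin{corollaryA}\label{C:product}
Let $X,Y$ be compacta, let $m,n\ge1$ and let $X$ admit finite ($\sigma$-finite)
$\HH^n$.
\begin{enumerate}
\item[(1)] If there is a finite-to-one (countable-to-one) map $Y\to X$, then $Y$
 admits finite ($\sigma$-finite) $\HH^n$.
\item[(2)] If $Y$ admits finite ($\sigma$-finite) $\HH^m$, then $X\times Y$
 admits finite ($\sigma$-finite) $\HH^{n+m}$.
\item[(3)] If $Y$ is regular (rational), then $X\times Y$ admits finite
 ($\sigma$-finite) $\HH^{n+1}$.
\end{enumerate}
\end{corollaryA}

\begin{corollaryA}\label{C:sum}
If a compactum is a countable union of closed sets, each of which admits
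$\sigma$-finite $\HH^n$, then it admits $\sigma$-finite $\HH^n$.
\end{corollaryA}

For $n=1$, Corollary~\ref{C:sum} was proved in \cite{Mau} for finite unions. In
\cite{ST} it was proved, without compactness, for countable unions of closed sets
admitting finite length. The following example shows how much room the second
dimension provides.

\begin{example}
The Sierpi\'nski triangle $S$ is regular but not totally regular, so it does not
admit finite length. Nevertheless, by Corollary~\ref{C:product}(3) and
Theorem~\ref{T:finite}, the cylinder $S\times I$ is homeomorphic to a rectifiable
subset of $\R^5$ of finite area.
\end{example}

Section~\ref{S:outline} describes the plan of the proofs and
Section~\ref{S:prelim} lists the known results we use. In
Section~\ref{S:properties} we pass from partitions to Urysohn functions. The two
main constructions, of a light map and of an embedding, occupy
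Sections~\ref{S:light} and~\ref{S:embedding}. The theorems and their corollaries
are deduced in Section~\ref{S:proofs}.

\section{Outline of the proofs of Theorems~\ref{T:finite} and \ref{T:sigma}}
\label{S:outline}

We prove (b)$\Rightarrow$(a)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(e)$\Rightarrow$(b),
for both theorems at once. The first implication is trivial and the second
follows from Eilenberg's inequality. In the finite case the remaining steps are
these.

\begin{itemize}
\item For $n=1$, finite partitions are arranged into the level sets of one
 function (Lemma~\ref{L:one}). For $n\ge2$ the Cantor set in (d) is placed in the
 hyperplane $u_1=1/2$, and so one partition is enough
 (Proposition~\ref{P:U}).
\item Condition (d) allows us to change a map $X\to\R^n$ over a small cube so
 that the cube contains a Cantor set of values with finite fibers. Alternating
 such changes with approximations by light maps, we get (e) in the limit
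 (Proposition~\ref{P:light}).
\item By the Oxtoby--Ulam theorem, a homeomorphism of the target gives full
 measure to the union of these Cantor sets and makes $N_f$ integrable
 (Lemma~\ref{L:OU}). This is why the position of the Cantor sets is irrelevant.
\item The points within the fibers of $f$ are separated by a series
 $g=\sum_k u_kv_k$. Each $u_k$ is locally a Lipschitz function of $f$, and each
 vector $v_k\in\R^{n+1}$ is negligible with respect to finitely many quantities
 fixed earlier. This gives Proposition~\ref{P:embed}, and hence (b).
\end{itemize}

\section{Preliminaries}\label{S:prelim}

A \emph{compactum} is a compact metrizable space, and all \emph{maps} are
continuous. On a compactum $X$ we fix an auxiliary compatible metric $\rho\le1$
and put $\rho(x,\emptyset)=1$. Diameters of subsets of $X$ refer to $\rho$ unless
stated otherwise. The space $C(X,\R^n)$ carries the supremum norm $\|\cdot\|$.
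Lebesgue measure is denoted by $\lambda$. Finite sets, including the empty set,
are countable. A \emph{Cantor set} is any homeomorphic copy of the middle-third
set; such a subset of $\R^n$ is nowhere dense.

We treat two cases in parallel. In the \emph{finite case} a set is called
\emph{thin} if it is finite, and in the \emph{$\sigma$-finite case} if it is
countable. We say that $X$ has \emph{property $(U_n)$} if it satisfies condition
(d): any $n$ pairs have Urysohn functions $u_1,\dots,u_n$ such that
$(u_1,\dots,u_n)$ has thin fibers over a Cantor subset of $(0,1)^n$.

\subsection{Partitions and dimension}
If $u$ is a Urysohn function for a pair and $0<t<1$, then $u^{-1}(t)$ is a
partition for this pair. Conversely, each partition $L$ for $(A,B)$ equals
$u^{-1}(1/2)$ for some Urysohn function $u$. On $L$ and on the side containing
$A$ one can take $u(x)=\frac12\rho(x,A)/(\rho(x,A)+\rho(x,L))$, and on the other
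side one defines $1-u$ symmetrically.

The two parts of the next theorem are due to Eilenberg and Otto, see
\cite[Theorem~1.7.9]{Eng}, and to Hurewicz \cite{Hur}, respectively.

\begin{theorem}\label{T:dim}
Let $X$ be a compactum.
\begin{enumerate}
\item[(1)] If any $n+1$ pairs in $X$ have partitions with empty intersection,
 then $\dim X\le n$.
\item[(2)] If $\dim X\le n$, then light maps are dense in $C(X,\R^n)$.
\end{enumerate}
\end{theorem}

A map $f:X\to\R^n$ is \emph{$\eps$-light} if no fiber contains a continuum of
diameter at least $\eps$. The continua of diameter at least $\eps$ form a compact
set in the Hausdorff metric. Hence the $\eps$-light maps form an open subset of
$C(X,\R^n)$. Also, for any $f$, the values whose fiber contains such a continuum
form a compact set.

\subsection{Hausdorff measure}
We normalize $\HH^n$ so that it equals $\lambda$ on $\R^n$; $\HH^0$ is the
counting measure. An $L$-Lipschitz map increases $\HH^n$ by a factor of at most
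$L^n$. A set is \emph{countably $n$-rectifiable} if, apart from an $\HH^n$-null
set, it is covered by countably many Lipschitz images of subsets of $\R^n$. On
such a set $\HH^n$ is $\sigma$-finite.

For a Lipschitz map $f$ from a metric space to $\R^k$, where $1\le k\le n$,
Eilenberg's inequality \cite[2.10.25]{Fed} states that
$$
 \int^*_{\R^k}\HH^{n-k}(A\cap f^{-1}(y))\,dy\le c\cdot\HH^n(A)
$$
for every subset $A$. Here $c$ depends only on $n$, $k$ and the Lipschitz
constant. We use it in the following form.

\begin{lemma}\label{L:Eil}
Let $\HH^n$ be finite ($\sigma$-finite) on a metric space $X$, let $1\le k\le n$
and let $f:X\to\R^k$ be Lipschitz. Then $\HH^{n-k}$ is finite ($\sigma$-finite)
on $f^{-1}(y)$ for almost every $y$. In particular, if $k=n$ then almost every
fiber is thin.
\end{lemma}

\subsection{Borel sets and measures}
For a map $f:X\to\R^n$ on a compactum the function $N_f$ is Borel. Indeed,
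$\{N_f\ge m\}$ is a continuous image of the $\sigma$-compact set of those
$m$-tuples of distinct points on which $f$ is constant. We also need the
Lusin--Souslin and Lusin--Novikov theorems \cite[15.1 and 18.10]{Kec} and the
theorem on homeomorphic measures \cite[Theorem~2]{OU}.

\begin{theorem}\label{T:LN}
Let $f:X\to\R^n$ be a map on a compactum and let $B\subseteq X$ be Borel. If
$f|_B$ is injective, then $f(B)$ is Borel. If $f|_B$ has countable fibers, then
$B$ is a countable disjoint union of Borel sets on each of which $f$ is
injective.
\end{theorem}

\begin{theorem}[Oxtoby--Ulam]\label{T:OU}
Let $\mu$ be a non-atomic Borel probability measure on $I^n$ which is positive on
nonempty open sets and vanishes on the boundary. Then there is a homeomorphism
$h$ of $I^n$ such that $\lambda(h(B))=\mu(B)$ for all Borel sets $B$.
\end{theorem}

\section{Properties of totally $n$-regular compacta}\label{S:properties}

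For continua, the first lemma is part of the classical theory, see
\cite{Why35,EH}. Partitions are usually disconnected, so we give a proof for all
compacta.

\begin{lemma}\label{L:one}
Each pair in a totally regular compactum $X$ has a Urysohn function $u$ such that
$u^{-1}(t)$ is finite whenever $t$ is not a dyadic rational.
\end{lemma}

\begin{proof}
Define the \emph{index} of a pair $(A,B)$ as the least $m$ such that every
countable set is missed by some partition with at most $m$ points. Such an $m$
exists. Otherwise, for each $m$ some countable set $P_m$ would meet all
partitions with at most $m$ points. But $A$ is covered by finitely many open sets
whose closures miss $B$ and whose boundaries are finite and miss $\bigcup_mP_m$.
The boundary of their union is a finite partition missing every $P_m$, a
contradiction.

Enlarging $A$ and $B$ cannot decrease the index. A pair of index $0$ has a
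Urysohn function with values in $\{0,1\}$, so let $m\ge1$.

\smallskip
\emph{Claim. For each pair $(A,B)$ of index $m$ and each $\eps>0$ there are pairs
$(A_0,B_0)$, $(A_1,B_1)$ of index $m$ such that $B_0\cup A_1=X$ and, for $i=0,1$,
we have $A\subseteq A_i$, $B\subseteq B_i$ and the set $X\setminus(A_i\cup B_i)$
is covered by $m$ sets of diameter less than $\eps$.}

\smallskip
By the minimality of $m$ there is a countable set $P_0$ such that each partition
missing $P_0$ has at least $m$ points. By transfinite induction choose
uncountably many pairwise disjoint $m$-point partitions missing $P_0$. Write each
of them as the zero set of a map $X\to[-1,1]$ equal to $-1$ on $A$ and to $1$ on
$B$, and let $\Phi$ be the set of these maps.

If $\varphi',\psi'\in\Phi$ are distinct, the zero sets of
$\max\{\varphi',\psi'\}$ and $\min\{\varphi',\psi'\}$ are disjoint partitions for
$(A,B)$. They lie in the union of the zero sets of $\varphi'$ and $\psi'$, which
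has $2m$ points and misses $P_0$. So each of them has exactly $m$ points.

Since $C(X,\R)$ is separable, $\Phi$ contains two distinct condensation points
$\varphi,\psi$. Put $\chi_0=\max\{\varphi,\psi\}$, $\chi_1=\min\{\varphi,\psi\}$
and
$$
 A_i=\{\chi_i\le-\eta\},\qquad B_i=\{\chi_i\ge\eta\}\qquad(i=0,1).
$$
Here $\eta\in(0,1)$ is so small that $\max\{|\varphi|,|\psi|\}\ge\eta$ on $X$ and
that $\{|\chi_i|<\eta\}$ lies in the $\eps/3$-neighborhood of the zero set of
$\chi_i$. The first requirement gives $B_0\cup A_1=X$ and the second gives the
covers. For a countable set $P$, only countably many members of $\Phi$ have a
zero in $P$. So there are distinct $\varphi',\psi'\in\Phi$ without zeros in $P$
such that $\|\varphi'-\varphi\|<\eta$ and $\|\psi'-\psi\|<\eta$. The zero sets of
their maximum and minimum are $m$-point partitions for $(A_0,B_0)$ and
$(A_1,B_1)$, respectively, and they miss $P$. This proves the claim.

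\smallskip
Starting from the given pair, apply the claim repeatedly. We get pairs
$(A_s,B_s)$ indexed by finite binary words such that, for words of length
$k\ge1$, the set $W_s=X\setminus(A_s\cup B_s)$ is covered by $m$ sets of diameter
less than $1/k$. Let $u_s$ be a Urysohn function for $(A_s,B_s)$ and put
$u^{(k)}=2^{-k}\sum_{|s|=k}u_s$.

If words $s,s'$ of length $k$ satisfy $s<s'$ lexicographically, then
$B_s\cup A_{s'}=X$. Thus a point $x\in W_s$ lies in $B_{s'}$ for all $s'<s$ and
in $A_{s'}$ for all $s'>s$. Hence the sets $W_s$ with $|s|=k$ are disjoint, and
$u^{(k)}$ maps $W_s$ into the closed dyadic interval coded by $s$. Outside $W_s$
we have $u_{s0}=u_{s1}=u_s\in\{0,1\}$. Therefore
$\|u^{(k+1)}-u^{(k)}\|\le2^{-k}$, and $u=\lim_k u^{(k)}$ is a Urysohn function
for the given pair.

If, for some $k$, a point $x$ lies in no $W_s$ with $|s|=k$, then
$u(x)=u^{(k)}(x)$ is a dyadic rational. Otherwise $x\in W_s$ for all initial
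words $s$ of a binary expansion of $u(x)$. So for non-dyadic $t$ the fiber
$u^{-1}(t)$ is covered by $m$ sets of arbitrarily small diameter, and it has at
most $m$ points.
\end{proof}

\begin{proposition}\label{P:U}
A totally $n$-regular (totally $n$-rational) compactum $X$ has property $(U_n)$
in the finite ($\sigma$-finite) case.
\end{proposition}

\begin{proof}
For $n=1$ this follows from Lemma~\ref{L:one} or is the definition. Let $n\ge2$
and let $(A_i,B_i)$, $1\le i\le n$, be pairs in $X$. Take a totally
$(n-1)$-regular (totally $(n-1)$-rational) partition $L$ for $(A_1,B_1)$ and a
Urysohn function $u_1$ with $L=u_1^{-1}(1/2)$. By induction, the pairs
$(A_i\cap L,B_i\cap L)$, $2\le i\le n$, have Urysohn functions $u_i:L\to I$ such
that $(u_2,\dots,u_n)$ has thin fibers over a Cantor set
$K\subseteq(0,1)^{n-1}$. Extend $u_i$ by $0$ on $A_i$ and by $1$ on $B_i$, and
then to $X$ by the Tietze theorem. Now $(u_1,\dots,u_n)$ has thin fibers over
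$\{1/2\}\times K$.
\end{proof}

\begin{lemma}\label{L:dim}
If $X$ has property $(U_n)$, then $\dim X\le n$.
\end{lemma}

\begin{proof}
Given $n+1$ pairs, the first $n$ of them have partitions with a countable
intersection $F$. Take a Urysohn function $u$ for the last pair and
$t\in(0,1)\setminus u(F)$. The partition $u^{-1}(t)$ misses $F$, so
Theorem~\ref{T:dim}(1) applies.
\end{proof}

\section{Light maps $f:X\to\R^n$ with many thin fibers}\label{S:light}

In this section we turn property $(U_n)$ into a map satisfying the assumptions of
Proposition~\ref{P:embed}.

\subsection{Two perturbations}
The first perturbation creates thin fibers. The second breaks up large continua
in fibers, and leaves alone the thin fibers already created.

\begin{lemma}\label{L:cube}
Let $X$ have property $(U_n)$, let $f:X\to\R^n$ be a map and let $Q\subseteq\R^n$
be a closed cube. Then there is a map $f':X\to\R^n$ with $\|f'-f\|\le\diam Q$
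which has the same fibers as $f$ over $\R^n\setminus Q$ and has thin fibers over
some Cantor subset of $Q$.
\end{lemma}

\begin{proof}
After a similarity we may assume that $Q=[-2,2]^n$. Write $f=(f_1,\dots,f_n)$ and
apply $(U_n)$ to the pairs $(\{f_i\le-1\},\{f_i\ge1\})$. After rescaling we get a
map $w:X\to[-1,1]^n$ with thin fibers over a Cantor set $K\subseteq(-1,1)^n$,
such that $w_i=-1$ where $f_i\le-1$ and $w_i=1$ where $f_i\ge1$. Take a map
$\chi:X\to I$ equal to $1$ on $f^{-1}([-1,1]^n)$ and to $0$ outside $f^{-1}(Q)$,
and put
$$
 f'=\chi w+(1-\chi)f .
$$
Then $f'=f$ outside $f^{-1}(Q)$, and $f'$ maps $f^{-1}(Q)$ into $Q$. This gives
the first two assertions. If $|f_i(x)|>1$ for some $i$, then $w_i(x)$ is the sign
of $f_i(x)$, so $|f'_i(x)|\ge1$ and $f'(x)\notin K$. At all other points $f'=w$.
Hence the fibers of $f'$ over $K$ are contained in those of $w$.
\end{proof}

\begin{lemma}\label{L:relative}
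Let $\dim X\le n$, let $\eps>0$ and let $f:X\to\R^n$ have countable fibers over a
nonempty compact set $C$. Then arbitrarily close to $f$ there is an $\eps$-light
map $f'$ with the same fibers over $C$ as $f$.
\end{lemma}

\begin{proof}
Put $\delta(x)=\dist(f(x),C)$. The values whose fiber contains a continuum of
diameter at least $\eps$ form a compact set disjoint from $C$. So there is $r>0$
such that $f$ is $\eps$-light on $X'=\{\delta\le3r\}$. Let $\eta\in(0,r/2)$ be so
small that every map $X'\to\R^n$ within $\eta$ of $f|_{X'}$ is $\eps$-light. By
Theorem~\ref{T:dim}(2) there is a light map $w$ with $\|w-f\|<\eta$. Take a map
$\chi:X\to I$ equal to $0$ on $\{\delta\le r\}$ and to $1$ on $\{\delta\ge2r\}$.
Put $f'=\chi w+(1-\chi)f$, so that $\|f'-f\|<\eta$.

If $\delta(x)\le r$ then $f'(x)=f(x)$; otherwise neither of these values is in
$C$. So the fibers over $C$ are unchanged. Let $F$ be any fiber of $f'$. If
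$F\subseteq X'$, it contains no continuum of diameter at least $\eps$ by the
choice of $\eta$. If not, then $\delta>3r-2\eta>2r$ on $F$, and so $F$ lies in a
fiber of the light map $w$.
\end{proof}

\subsection{The construction of $f$}

\begin{proposition}\label{P:light}
If $X$ has property $(U_n)$, then there is a light map $f:X\to\R^n$ such that
each nonempty open subset of $\R^n$ contains a Cantor set over which $f$ has thin
fibers.
\end{proposition}

\begin{proof}
Let $W_1,W_2,\dots$ be a base of nonempty open sets of $\R^n$. Let $f_0=0$ and
let $\BB_0$ be the closed unit ball of $C(X,\R^n)$. For $k\ge1$ we construct a
Cantor set $K_k\subseteq W_k$, a map $f_k$, and a closed ball
$\BB_k\subseteq\BB_{k-1}$ with center $f_k$ and radius in $(0,1/k]$. With
$Z_j=f_j^{-1}(K_j)$, they will satisfy:
\begin{enumerate}
\item[(1)] $f_k$ has thin fibers over $K_k$;
\item[(2)] for $j<k$, the maps $f_k$ and $f_j$ have the same fibers over $K_j$;
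\item[(3)] every map from $\BB_k$ is $1/k$-light and, for each $j\le k$, maps
 $\{x:\rho(x,Z_j)\ge1/k\}$ into $\R^n\setminus K_j$.
\end{enumerate}

At step $k$ the set $C=\bigcup_{j<k}K_j$ is compact and nowhere dense. Choose a
closed cube $Q\subseteq W_k\setminus C$ whose diameter is less than the radius of
$\BB_{k-1}$. Lemma~\ref{L:cube}, applied to $f_{k-1}$ and $Q$, gives $K_k$ and a
map in the interior of $\BB_{k-1}$ satisfying (1) and (2). By Lemma~\ref{L:dim}
we may apply Lemma~\ref{L:relative} to this map and the set $C\cup K_k$. We get a
$1/k$-light map $f_k$ in the interior of $\BB_{k-1}$ which still satisfies (1)
and (2). The requirements in (3) are open and hold for $f_k$, so a small ball
$\BB_k$ completes the step.

The maps $f_k$ converge to a map $f\in\bigcap_k\BB_k$. By (3), $f$ is light and
$f^{-1}(K_j)\subseteq Z_j$ for all $j$. By (2), $f=f_j$ on $Z_j$. So $f$ has the
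same fibers over $K_j$ as $f_j$, and they are thin.
\end{proof}

\begin{remark}\label{R:points}
Lemmas~\ref{L:dim} and \ref{L:cube} and Proposition~\ref{P:light} hold, with the
same proofs, if Cantor sets are replaced by one-point sets both in $(U_n)$ and in
the conclusions. In a regular (rational) compactum $Y$ each pair has a finite
(countable) partition, which is this weaker form of $(U_1)$. So there is a light
map $Y\to\R$ with finite (countable) fibers over a dense set. For continua this
is Whyburn's theorem \cite{Why33}.
\end{remark}

\subsection{From Cantor sets to full measure}

\begin{lemma}\label{L:OU}
Suppose that $X$ has a map as in the conclusion of Proposition~\ref{P:light}.
Then there is a light map $f':X\to\R^n$ almost all of whose fibers are countable.
In the finite case it can be chosen with $\int N_{f'}\,d\lambda<\infty$.
\end{lemma}

\begin{proof}
Let $f$ be the given map; after a similarity, $f(X)\subseteq(0,1)^n$. Take a
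countable base of nonempty open sets of $(0,1)^n$. In its $k$-th member choose a
Cantor set $K_k$ over which $f$ has thin fibers, and a non-atomic probability
measure $\mu_k$ on $K_k$. Put $\nu=\sum_k2^{-k}\mu_k$.

In the $\sigma$-finite case let $\mu=\nu$. In the finite case the Borel function
$1/(1+N_f)$ is positive on every $K_k$. We then let $\mu$ be the probability
measure proportional to $(1+N_f)^{-1}\nu$, so that $\int N_f\,d\mu<\infty$.

In both cases $\mu$ satisfies the assumptions of Theorem~\ref{T:OU}. Let $h$ be
the resulting homeomorphism and put $f'=h\circ f$. This map is light. Its fibers
are empty outside $I^n$ and thin over $h(\bigcup_kK_k)$, which has full measure
in $I^n$. Finally, $\int N_{f'}\,d\lambda=\int N_f\,d\mu$.
\end{proof}

\section{Rectifiable embeddings $(f,g):X\to\R^{2n+1}$}\label{S:embedding}

Here we prove Proposition~\ref{P:embed}. Without the assertions about measure it
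is a fiberwise form of the Menger--N\"obeling embedding theorem, cf.~\cite{Pas}.
Until the end of its proof, $f:X\to\R^n$ is a light map on a compactum and almost
all fibers of $f$ are countable.

\subsection{Sheets and the remainder}
We divide $X$ into sheets $T_i$ and a remainder with null image. The remainder
need not be $\sigma$-compact. To control it we use a cover which has only
finitely many members above any given size.

\begin{lemma}\label{L:sheets}
There are pairwise disjoint compact sets $T_i\subseteq X$, sets $S_i\subseteq X$
and numbers $r_i>0$ ($i\in\N$) such that:
\begin{enumerate}
\item[(1)] $f$ is injective on each $T_i$;
\item[(2)] each point of $Z=X\setminus\bigcup_iT_i$ lies in $S_i$ for infinitely
 many $i$;
\item[(3)] $\diam S_i\to0$, $\diam f(S_i)\le r_i$ and $\sum_ir_i^n<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\subseteq\R^n$ be a Borel set of full measure over which the fibers are
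countable. By Theorem~\ref{T:LN}, $f^{-1}(Y)$ is a disjoint union of Borel sets
$B_j$ on which $f$ is injective, and $B\mapsto\lambda(f(B\cap B_j))$ is a finite
Borel measure on $X$. By inner regularity, $B_j$ is a disjoint union of countably
many compact sets and a set with null image. Let $T_i$ enumerate all these
compact sets, empty ones being allowed. Then (1) holds and $\lambda(f(Z))=0$.

Choose balls $Q_l\subseteq\R^n$ with diameters $q_l>0$ such that
$\sum_lq_l^n<\infty$ and each point of $f(Z)$ lies in $Q_l$ for infinitely many
$l$. For $p\in\N$ let $\mathcal U_p$ be a cover of $X$ by finitely many, say
$M_p\ge1$, sets of diameter at most $1/p$. Choose $l_1<l_2<\cdots$ so that
$$
 M_p\sum_{l\ge l_p}q_l^n\le2^{-p}\qquad\text{for all }p.
$$
Let $S_i$ enumerate the sets $U\cap f^{-1}(Q_l)$, where $p\in\N$,
$U\in\mathcal U_p$ and $l_p\le l<l_{p+1}$. Let $r_i$ be the corresponding number
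$q_l$. Then (2) and (3) hold.
\end{proof}

\subsection{Separating functions}
Put
$$
 D=\{(x,x')\in X\times X:\ x\ne x',\ f(x)=f(x')\}.
$$

\begin{lemma}\label{L:separate}
There are compact sets $D_k$ with union $D$, maps $u_k:X\to I$ and numbers
$\eta_k>0$ ($k\in\N$) such that $u_k(x)\ne u_k(x')$ for all $(x,x')\in D_k$ and
\begin{equation}\label{EQ:local}
 |u_k(z)-u_k(z')|\le|f(z)-f(z')|\qquad\text{whenever }\rho(z,z')<\eta_k .
\end{equation}
\end{lemma}

\begin{proof}
The case $D=\emptyset$ is trivial. Let $(x,x')\in D$ and $y=f(x)$. The fiber
$f^{-1}(y)$ is compact and totally disconnected. So it is covered by two open
sets $U\ni x$ and $V\ni x'$ lying at a positive distance $\eta$ from each other.
Choose $r\in(0,1)$ such that $|f(z)-y|>r$ for all $z\notin U\cup V$. Put
$$
 b(z)=\max\{0,\,r-|f(z)-y|\},
$$
and let $u=b$ on $U$ and $u=0$ outside $U$. Then $u(x)=r$ and $u(x')=0$.

Note that $u=b$ outside $V$. If $\rho(z,z')<\eta$, then either both points lie
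outside $U$ or both lie outside $V$. In both cases
$|u(z)-u(z')|\le|f(z)-f(z')|$; in particular $u$ is continuous. The space $D$ is
locally compact, so $u$ separates all the couples from some compact neighborhood
of $(x,x')$ in $D$. Countably many such neighborhoods cover $D$.
\end{proof}

\subsection{The construction of $g$}

\begin{proof}[Proof of Proposition~\ref{P:embed}]
Fix the objects given by Lemmas~\ref{L:sheets} and \ref{L:separate}. We choose
vectors $v_k\in\R^{n+1}$ inductively. Write $g_0=0$, $g_k=\sum_{j\le k}u_jv_j$
and
$$
 \sigma_k=\min\{|g_k(x)-g_k(x')|:\ (x,x')\in D_k\},
$$
with $\sigma_k=1$ if $D_k$ is empty. The requirements on $v_k$ are:
\begin{enumerate}
\item[(i)] $|v_k|\le2^{-k}$;
\item[(ii)] $|v_k|\le2^{-k}r_i$ for each $i$ with $\diam S_i\ge\eta_k$;
\item[(iii)] $|v_k|\le2^{-k}|f(x)-f(x')|$ whenever $i\le k$, $x,x'\in T_i$ and
 $\rho(x,x')\ge\eta_k$;
\item[(iv)] $|v_k|\le2^{-k}\sigma_j$ for $1\le j<k$;
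\item[(v)] $\sigma_k>0$.
\end{enumerate}

Only finitely many $i$ occur in (ii). The right-hand sides in (iii) are bounded
away from zero, because $f$ is injective on the compact sets $T_1,\dots,T_k$. So
(i)--(iv) hold for all sufficiently small $v_k$. Condition (v) fails only if
$v_k\in q(D_k)$, where
$$
 q(x,x')=-\frac{g_{k-1}(x)-g_{k-1}(x')}{u_k(x)-u_k(x')}.
$$
Cover $D_k$ by finitely many subsets, each having both projections to $X$ of
diameter less than $\min_{j\le k}\eta_j$. Let $(x,x')$ and $(z,z')$ lie in one of
them. Then $|f(x')-f(z')|=|f(x)-f(z)|$. Since the denominator of $q$ is bounded
away from zero on $D_k$, \eqref{EQ:local} gives
$$
 |q(x,x')-q(z,z')|\le c_k\,|f(x)-f(z)|
$$
with a constant $c_k$. Thus $q(D_k)$ is a finite union of Lipschitz images of
subsets of $\R^n$, and it is a null set in $\R^{n+1}$. Hence a suitable $v_k$
exists.

By (i), $g=\sum_ku_kv_k$ is continuous. If $(x,x')\in D_j$, then (iv) gives
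$$
 |g(x)-g(x')|\ge\sigma_j-\sum_{k>j}2^{-k}\sigma_j>0 .
$$
So $E=(f,g)$ is injective, and therefore an embedding.

Next we estimate the image of the remainder. Let $x,x'\in S_i$. For every $k$,
$$
 |u_k(x)-u_k(x')|\cdot|v_k|\le2^{-k}r_i .
$$
This follows from \eqref{EQ:local} and (i) if $\diam S_i<\eta_k$, and from (ii)
otherwise. Hence $\diam E(S_i)\le2r_i$. For each $j$ the sets $E(S_i)$ with
$i\ge j$ cover $E(Z)$. Since $\sum_ir_i^n<\infty$, we get $\HH^n(E(Z))=0$.

It remains to treat the sheets. Divide $T_i$ into finitely many disjoint Borel
sets $T$ of diameter less than $\min_{k\le i}\eta_k$. For $x,x'\in T$ and every
$k$,
$$
 |u_k(x)-u_k(x')|\cdot|v_k|\le2^{-k}|f(x)-f(x')| .
$$
If $\rho(x,x')<\eta_k$, this follows from \eqref{EQ:local} and (i). Otherwise
$k>i$ and it follows from (iii). So $E(T)$ is the image of $f(T)$ under a
$2$-Lipschitz map, which proves that $E(X)$ is countably $n$-rectifiable. The
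sets $f(T)$ are disjoint Borel subsets of $f(T_i)$, so
$\HH^n(E(T_i))\le2^n\lambda(f(T_i))$. Since the $T_i$ are disjoint,
$$
 \HH^n(E(X))\le2^n\sum_i\lambda(f(T_i))\le2^n\int N_f\,d\lambda .
$$
This completes the proof.
\end{proof}

The metrics constructed in \cite{Sp} are convex, that is, any two points have a
midpoint. The next example shows that for $n\ge2$ convexity cannot be added to
condition (a). For the box dimension, curves with similar behavior were found by
Banakh and Tuncali \cite{BT}. We use the well-known diamond graphs and a standard
averaging over paths.

\begin{example}\label{E:convex}
There is a one-dimensional locally connected continuum $X$ which has infinite
Hausdorff dimension in every compatible convex metric. By Szpilrajn's theorem,
$\HH^2(X)=0$ in some other metric.

Let $G_0$ be an edge of length $1$ with ends $a,b$. To obtain $G_k$, replace each
edge of $G_{k-1}$ by $2^k$ parallel paths, each made of two edges of length
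$2^{-k}$. The vertex sets $V_k$, with the path metrics, form an increasing
sequence of metric spaces. Let $X$ be the completion of their union; it is a
locally connected continuum. For $k\ge1$ the set $X\setminus V_{k-1}$ splits into
disjoint open sets $R_v\ni v$ of diameter at most $2^{1-k}$, one for each of the
new paths, indexed by its middle vertex $v\in V_k\setminus V_{k-1}$. So $X$ is
regular, and hence one-dimensional.

Choose at each step, for each edge, one of the replacing paths, uniformly and
independently. In the limit this gives a random arc $\omega$ from $a$ to $b$. For
$v\in V_k\setminus V_{k-1}$ it meets $R_v$ with probability $p_v=2^{-k(k+1)/2}$,
and there are $2^{k-1}2^{k(k+1)/2}$ such vertices. Put $R_a=R_b=X$ and
$p_a=p_b=1$. Then $\sum_vp_v^t<\infty$ for each $t>1$.

Let $d$ be a compatible convex metric, and take a finite cover of $X$ by open
$d$-balls. Assign to each ball a vertex $v$ which it contains and which belongs
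to $V_k$ with $k$ least possible. Balls are connected, so the ball lies in $R_v$.
Let $r_v$ be the largest radius of a ball assigned to $v$, or $0$ if there is
none. The union of the balls assigned to $v$ has $d$-diameter at most $4r_v$.
Since $\omega$ is connected, $d(a,b)$ is at most the sum of $4r_v$ over those $v$
for which $\omega$ meets $R_v$. Taking expectations and using H\"older's
inequality with $s>1$ and $1/s+1/t=1$, we get
$$
 d(a,b)\le4\sum_vp_vr_v\le4\Big(\sum_vp_v^t\Big)^{1/t}\Big(\sum_vr_v^s\Big)^{1/s}.
$$
So the sum of the $s$-th powers of the radii has a positive lower bound
independent of the cover. Hence $(X,d)$ has positive $s$-dimensional Hausdorff
measure for every $s>1$.
\end{example}

\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[Proof of Theorems~\ref{T:finite} and \ref{T:sigma}]
Clearly (b) implies (a).

We prove that (a) implies (c) by induction on $n$. Let $d$ be a metric as in (a).
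Each pair $(A,B)$ has a $d$-Lipschitz Urysohn function, namely
$d(\cdot,A)/(d(\cdot,A)+d(\cdot,B))$, or a constant if one of the sets is empty.

Let $n=1$. In the $\sigma$-finite case almost all fibers of this function are
countable by Lemma~\ref{L:Eil}, and a set of full measure in $(0,1)$ contains a
Cantor set. In the finite case take $x\in X$ and a countable set $P$, and apply
Lemma~\ref{L:Eil} to $d(x,\cdot)$. For almost every $r>0$ the sphere of radius
$r$ about $x$ is finite and misses $P$. So $X$ is totally regular.

Let $n\ge2$. By Lemma~\ref{L:Eil}, the fiber of a Lipschitz Urysohn function over
some $t\in(0,1)$ is a partition on which $\HH^{n-1}$ is finite ($\sigma$-finite).
By the induction hypothesis it is totally $(n-1)$-regular (totally
$(n-1)$-rational). This gives (c).

By Proposition~\ref{P:U}, (c) implies (d), and by Proposition~\ref{P:light}, (d)
implies (e). Finally assume (e). Apply Proposition~\ref{P:embed} to the map given
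by Lemma~\ref{L:OU}. We obtain a countably $n$-rectifiable copy of $X$ in
$\R^{2n+1}$. On this copy $\HH^n$ is $\sigma$-finite, and in the finite case it
is finite. So (b) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:product}]
Let $f:X\to\R^n$ satisfy (e). In each part we exhibit a map satisfying (e) on the
new space.

In (1) let $p:Y\to X$ be the given map. It is light, so $f\circ p$ is light. A
fiber of $f\circ p$ is thin whenever the corresponding fiber of $f$ is.

In (2) let $f':Y\to\R^m$ satisfy (e), and in (3) let $f':Y\to\R$ be given by
Remark~\ref{R:points}. The fibers of $f\times f'$ are products of fibers of $f$
and $f'$, so this map is light. A product of two thin sets is thin. The product
of a Cantor set with a Cantor set, or with a point, is a Cantor set. Hence
$f\times f'$ satisfies (e).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:sum}]
Let $X=\bigcup_{j\ge1}X_j$, where $X_j$ is closed and has a compatible metric
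$d_j$ in which $\HH^n$ is $\sigma$-finite. Put $F_0=\emptyset$ and
$F_j=X_1\cup\dots\cup X_j$. We verify (d). Given pairs $(A_i,B_i)$,
$1\le i\le n$, take a map $w_0:X\to\R^n$ whose $i$-th coordinate is $-1$ on $A_i$
and $2$ on $B_i$.

Suppose that $w_{j-1}$ has been defined. A locally Lipschitz partition of unity
gives a locally $d_j$-Lipschitz map $w':X_j\setminus F_{j-1}\to\R^n$ with
$$
 |w'(x)-w_{j-1}(x)|\le2^{-j}\rho(x,F_{j-1}).
$$
The difference $w'-w_{j-1}$, extended by zero on $F_{j-1}$, is continuous on
$F_j$. Extend it to a map on $X$ of norm at most $2^{-j}$ and add it to
$w_{j-1}$; this defines $w_j$.

The limit $w=\lim_jw_j$ agrees with $w_j$ on $F_j$, and $\|w-w_0\|\le1$. Each set
$X_j\setminus F_{j-1}$ is a countable union of sets on which $w$ is
$d_j$-Lipschitz. So almost all fibers of $w$ are countable by Lemma~\ref{L:Eil}.
Truncating the coordinates of $w$ to $I$, we get Urysohn functions for the given
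pairs, and the fibers over $(0,1)^n$ do not change. Thus (d) holds and
Theorem~\ref{T:sigma} applies.
\end{proof}

\end{document}
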